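\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newenvironment{proof}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Proof}]}{\hfill$\blacksquare$\end{trivlist}}

\newcommand{\mB}{\mathbf{B}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mU}{\mathbf{U}}
\newcommand{\mBc}{\overline{\mathbf{B}}}
\newcommand{\mDc}{\overline{\mathbf{D}}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\smax}{\sigma_{\max}}

\begin{document}

\title{Signals on Graphs:\\ A Short Proof of the Uncertainty Principle}
\author{Claude}
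\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A signal on a graph places one fraction of its energy on a given set of vertices and another on a given set of frequencies. The uncertainty principle of Tsitsvero, Barbarossa and Di Lorenzo describes the attainable pairs of fractions by four inequalities. In this work, we give a short and complete proof of that result. First, we note that the signals with a prescribed vertex concentration are parametrized by two spheres. Then, we compute their largest frequency concentration by exchanging two maxima, which yields the inequalities and their sharpness together. The intermediate value theorem supplies the rest of the region. Finally, we show that the principle holds exactly when both sets are nonempty and proper, and that real signals suffice when the Fourier basis is real and the graph has at least three vertices.
\end{abstract}

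\section{Introduction}

\IEEEPARstart{D}{ata} collected on a network can be examined vertex by vertex or through a Graph Fourier Transform (GFT) \cite{shuman}, \cite{sandryhaila}. A basic question is how well one signal can be localized in both descriptions. Agaskar and Lu \cite{agaskar} studied it using spreads based on graph distances. Tsitsvero, Barbarossa and Di Lorenzo \cite{tbd} measured localization by the energy contained in given sets, as Slepian, Landau and Pollak had done in continuous time \cite{slepian}, \cite{landau}, and described the whole admissible region in closed form. Their result, \cite[Theorem III.1]{tbd}, was later carried over to general filters \cite{erb} and to vertex-time signals \cite{zhao}. The purpose of this paper is to simplify its proof. We begin with the notation and the existing arguments, and then describe what is new.

\subsection{Notation and Background}

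A signal on a graph with $N$ vertices is a vector $\bx\in\mathbb{C}^N$. We write $\langle\bx,\by\rangle=\bx^*\by$, denote the Euclidean norm by $\|\cdot\|$, and denote the largest singular value by $\smax(\cdot)$. The GFT of $\bx$ is $\mU^*\bx$, where $\mU$ is any unitary matrix. A vertex set $\cS$ and a frequency set $\cF$, both contained in $\{1,\ldots,N\}$, define the orthogonal projectors
\begin{equation}
\mD=\mathrm{Diag}\{\mathbf{1}_{\cS}\},\qquad
\mB=\mU\,\mathrm{Diag}\{\mathbf{1}_{\cF}\}\,\mU^*,
\end{equation}
with complements $\mDc=\mI-\mD$ and $\mBc=\mI-\mB$. A pair $(\alpha,\beta)\in[0,1]^2$ is \emph{attainable} if some unit vector $\bx$ has $\|\mD\bx\|=\alpha$ and $\|\mB\bx\|=\beta$. Earlier treatments of the attainable set follow two main routes.

\subsubsection{Angles and extremal signals}
The proof in \cite[Appendix A]{tbd} is modeled on \cite{landau}, and is followed in turn in \cite{zhao}. It finds the minimum angle between the ranges of $\mB$ and $\mD$, derives an inequality by eliminating unknowns from a system of four equations, and verifies that a specific signal gives equality. The straight parts of the border are discussed separately, and the attainability of the interior is asserted without a detailed argument. The inequalities can be obtained more quickly from the triangle inequality for angles \cite{bosyk}, \cite{erb}, but this gives only their necessity.

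\subsubsection{Numerical range}
The attainable pairs $(\alpha^2,\beta^2)$ form the numerical range of $\mD+i\mB$. This set was determined for a general pair of projectors by Lenard \cite{lenard}; see also \cite[Part 1, Ch.~3]{havin}. It is convex by the Toeplitz--Hausdorff theorem \cite{hausdorff}. One can compute it by reducing the two projectors simultaneously to blocks of size at most two \cite{halmos} and taking a convex hull of ellipses and points; see \cite{xie}, and \cite{klaja} for the related support function method. The hull must then be identified with the region defined by the four inequalities.

\subsection{Contributions}

\subsubsection{A short proof}
We replace the separate arguments for necessity and for attainment of the border by a single chain of equalities, (\ref{eq:chain}) below. The proof uses only the Cauchy--Schwarz inequality and the fact that a continuous real function maps a compact connected set onto a closed interval. It needs no block decomposition, convexity theorem or triangle inequality for angles, and no eigenvectors. It also makes no case distinction according to whether $\mB$ and $\mD$ commute or have a common eigenvector.

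Several ingredients are classical. Fixing $\alpha$ and asking for the range of $\beta$ is the plan of \cite{landau} and \cite{tbd}. Filling a section of a numerical range by means of a connected level set is Hausdorff's idea \cite{hausdorff}; for a projector the connectedness is immediate. The inner maximum in (\ref{eq:chain}) is the two-outcome case of the familiar bound of an inner product by the overlap of two probability distributions \cite{wootters}. Our contribution is to notice that exchanging two maxima reduces the entire theorem to these facts. We are not aware of an earlier proof along these lines.

\subsubsection{Range of validity}
The statement in \cite{tbd} tacitly assumes that neither $\cS$ nor $\cF$ is empty or full. We prove it under exactly this assumption. We also show that it fails in every remaining case, and give the attainable set there. In addition, the argument covers real signals when $\mU$ is real and $N\ge3$.

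Section \ref{sec:loc} computes the largest concentration compatible with a given $\alpha$, and Section \ref{sec:up} deduces the uncertainty principle. These two sections contain the whole proof. Appendices \ref{app:deg} and \ref{app:real} treat the excluded sets and real signals.

\section{Localization properties}
\label{sec:loc}

In this section and the next, $\cS$ and $\cF$ are nonempty proper subsets, so that $\mD$, $\mDc$, $\mB$ and $\mBc$ are all nonzero. For a nonzero orthogonal projector $\mP$, let
\begin{equation*}
\Sph(\mP)=\{\by:\ \mP\by=\by,\ \|\by\|=1\}.
\end{equation*}
As the unit sphere of a nonzero complex space, $\Sph(\mP)$ is compact and connected. For every vector $\bz$ and every matrix $\mQ=\mQ^*$,
\begin{align}
\|\mP\bz\|&=\max_{\by\in\Sph(\mP)}\Re\langle\by,\bz\rangle,\label{eq:cs}\\
\smax(\mP\mQ)&=\max_{\by\in\Sph(\mP)}\|\mQ\by\|.\label{eq:sv}
\end{align}
The first identity is the Cauchy--Schwarz inequality, with its equality case, applied to $\langle\by,\bz\rangle=\langle\by,\mP\bz\rangle$. The second holds because $\mP\mQ$ has the same norm as its adjoint $\mQ\mP$.

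Fix $\alpha=\cos a$, with $a\in[0,\pi/2]$. Splitting $\bx=\mD\bx+\mDc\bx$ shows that the unit vectors with $\|\mD\bx\|=\alpha$ form the set
\begin{equation}
\label{eq:level}
\cM_\alpha=\{\bu\cos a+\bv\sin a:\ \bu\in\Sph(\mD),\ \bv\in\Sph(\mDc)\}.
\end{equation}
This set is compact and connected, being a continuous image of a product of two such sets. The largest concentration of its elements on the range of $\mP$,
\begin{equation*}
\mu_{\mP}(\alpha):=\max_{\bx\in\cM_\alpha}\|\mP\bx\|,
\end{equation*}
is determined by the following theorem.

\begin{theorem}
\label{th:max}
Let $\mP\ne\mathbf{0}$ be an orthogonal projector and let $t\in[0,1]$. Then $t\le\mu_{\mP}(\alpha)$ if and only if
\begin{equation}
\label{eq:two}
\begin{aligned}
\cos^{-1}\alpha+\cos^{-1}t&\ge\cos^{-1}\smax(\mP\mD),\\
\cos^{-1}\sqrt{1-\alpha^2}+\cos^{-1}t&\ge\cos^{-1}\smax(\mP\mDc).
\end{aligned}
\end{equation}
\end{theorem}

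\begin{proof}
For a unit vector $\by$, define $\varphi(\by)\in[0,\pi/2]$ by $\|\mD\by\|=\cos\varphi(\by)$, so that $\|\mDc\by\|=\sin\varphi(\by)$. We expand $\|\mP\bx\|$ by (\ref{eq:cs}), exchange the two maxima, and use (\ref{eq:cs}) again to maximize over $\bu\in\Sph(\mD)$ and $\bv\in\Sph(\mDc)$ independently:
\begin{align}
\mu_{\mP}(\alpha)
&=\max_{\by\in\Sph(\mP)}\ \max_{\bu,\bv}\ \Re\langle\by,\bu\cos a+\bv\sin a\rangle\nonumber\\
&=\max_{\by\in\Sph(\mP)}\left(\|\mD\by\|\cos a+\|\mDc\by\|\sin a\right)\nonumber\\
&=\max_{\by\in\Sph(\mP)}\cos\left(a-\varphi(\by)\right).\label{eq:chain}
\end{align}
The continuous function $\varphi$ maps $\Sph(\mP)$ onto an interval $[p,q]$. By (\ref{eq:sv}), its endpoints satisfy
\begin{equation*}
\cos p=\smax(\mP\mD),\qquad \sin q=\smax(\mP\mDc).
\end{equation*}
Hence (\ref{eq:chain}) says that $\cos^{-1}\mu_{\mP}(\alpha)$ is the distance from $a$ to $[p,q]$:
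\begin{equation}
\label{eq:dist}
\cos^{-1}\mu_{\mP}(\alpha)=\max\{0,\ p-a,\ a-q\}.
\end{equation}
Since $\cos^{-1}$ is nonnegative and strictly decreasing, $t\le\mu_{\mP}(\alpha)$ is equivalent to
\begin{equation*}
a+\cos^{-1}t\ge p\quad\text{and}\quad
\left(\tfrac{\pi}{2}-a\right)+\cos^{-1}t\ge\tfrac{\pi}{2}-q.
\end{equation*}
These are the two inequalities (\ref{eq:two}).
\end{proof}

\section{Uncertainty principle}
\label{sec:up}

Theorem \ref{th:max} gives the largest value of $\beta$ when applied to $\mB$, and the smallest when applied to $\mBc$. This leads directly to \cite[Theorem III.1]{tbd}.

\begin{theorem}
\label{th:up}
Let $\cS$ and $\cF$ be nonempty proper subsets of $\{1,\ldots,N\}$. A pair $(\alpha,\beta)\in[0,1]^2$ is attainable if and only if it lies in the region $\Gamma$ defined by
\begin{subequations}
\label{eq:gamma}
\begin{align}
\cos^{-1}\alpha+\cos^{-1}\beta&\ge\cos^{-1}\smax(\mB\mD),\label{eq:g1}\\
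\cos^{-1}\bar\alpha+\cos^{-1}\beta&\ge\cos^{-1}\smax(\mB\mDc),\label{eq:g2}\\
\cos^{-1}\alpha+\cos^{-1}\bar\beta&\ge\cos^{-1}\smax(\mBc\mD),\label{eq:g3}\\
\cos^{-1}\bar\alpha+\cos^{-1}\bar\beta&\ge\cos^{-1}\smax(\mBc\,\mDc),\label{eq:g4}
\end{align}
\end{subequations}
where $\bar\alpha=\sqrt{1-\alpha^2}$ and $\bar\beta=\sqrt{1-\beta^2}$.
\end{theorem}

\begin{proof}
Since $\cM_\alpha$ is compact and connected, the values of $\|\mB\bx\|$ on it form a closed interval. Its upper endpoint is $\mu_{\mB}(\alpha)$. Its lower endpoint is $\sqrt{1-\mu_{\mBc}(\alpha)^2}$, because $\|\mB\bx\|^2+\|\mBc\bx\|^2=1$. Thus $(\alpha,\beta)$ is attainable if and only if
\begin{equation*}
\beta\le\mu_{\mB}(\alpha)\quad\text{and}\quad\bar\beta\le\mu_{\mBc}(\alpha).
\end{equation*}
By Theorem \ref{th:max}, the first condition is equivalent to (\ref{eq:g1})--(\ref{eq:g2}) and the second to (\ref{eq:g3})--(\ref{eq:g4}).
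\end{proof}

The proof also explains the shape of $\Gamma$. Put $\sigma=\smax(\mB\mD)$, $\tau=\smax(\mB\mDc)$ and $\bar\tau=\sqrt{1-\tau^2}$. The three terms in (\ref{eq:dist}) correspond to the three pieces of the upper border:
\begin{equation}
\mu_{\mB}(\alpha)=
\begin{cases}
\alpha\bar\tau+\bar\alpha\tau, & \alpha\le\bar\tau,\\
1, & \bar\tau\le\alpha\le\sigma,\\
\alpha\sigma+\bar\alpha\sqrt{1-\sigma^2}, & \alpha\ge\sigma.
\end{cases}
\end{equation}

The signals on this border can be read from (\ref{eq:chain}). Choose $\by\in\Sph(\mB)$ with $\varphi(\by)$ as close as possible to $a$, and rescale its two parts:
\begin{equation}
\label{eq:ext}
\bx=\alpha\,\frac{\mD\by}{\|\mD\by\|}+\bar\alpha\,\frac{\mDc\by}{\|\mDc\by\|}.
\end{equation}
If a denominator vanishes, the corresponding fraction is replaced by any element of $\Sph(\mD)$ or $\Sph(\mDc)$, respectively. For $0<\sigma<1$ and $\alpha\ge\sigma$, the vector $\by$ is a leading eigenvector of $\mB\mD\mB$, and (\ref{eq:ext}) is the extremal signal found in \cite{tbd}. The same construction with $\mBc$ gives a signal on the lower border. Any path in $\cM_\alpha$ joining these two signals meets every admissible value of $\beta$.

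\section{Conclusion}

We have derived the vertex-frequency uncertainty region from one exchange of maxima and the connectedness of spheres. The four inequalities state that the angle from a signal to the range of $\mB$, or of $\mBc$, is at least the distance from $\cos^{-1}\alpha$ to a certain interval. Nothing about $\mB$ and $\mD$ was used beyond their being orthogonal projectors other than $\mathbf{0}$ and $\mI$, so the proof applies to any such pair in finite dimension.

\appendices

\section{Empty and full sets}
\label{app:deg}

The hypothesis of Theorem \ref{th:up} cannot be weakened. At $\alpha=\beta=1/\sqrt2$, every left-hand side in (\ref{eq:gamma}) equals $\pi/2$, while every right-hand side is at most $\pi/2$. This point therefore belongs to $\Gamma$ for all $\cS$ and $\cF$. However, if $\cS$ is empty or full, every unit vector has $\alpha=0$ or $\alpha=1$, respectively, and the same holds for $\cF$ and $\beta$. The point is then not attainable.

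In these cases one of the two coordinates is constant, so the attainable set is the product $J_{\mD}\times J_{\mB}$. Here $J_{\mP}$ is the range of $\|\mP\bx\|$ over unit vectors: it is $\{0\}$ if $\mP=\mathbf{0}$, $\{1\}$ if $\mP=\mI$, and $[0,1]$ otherwise.

\section{Real signals}
\label{app:real}

The following statement can also be deduced from Brickman's convexity theorem \cite{brickman}, which is applied to graph signals in \cite{erb}. Here it needs only a small change to the proof above.

\begin{theorem}
In the setting of Theorem \ref{th:up}, suppose that $\mU$ is real and $N\ge3$. Then every point of $\Gamma$ is attained by a real signal.
\end{theorem}

\begin{proof}
We repeat the argument in $\mathbb{R}^N$. Identities (\ref{eq:cs})--(\ref{eq:level}) remain valid, since a real matrix has the same norm over $\mathbb{R}$ and over $\mathbb{C}$. A real sphere $\Sph(\mP)$ is connected unless $\mP$ has rank one, in which case it consists of two opposite vectors. Connectedness was used twice.

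In Theorem \ref{th:max}, it ensured that $\varphi(\Sph(\mP))$ is an interval. If $\mP$ has rank one, this set is a single point, so the conclusion still holds.

In Theorem \ref{th:up}, it ensured that the values of $\|\mB\bx\|$ on $\cM_\alpha$ form an interval. Since $N\ge3$, at most one of $\mD$ and $\mDc$ has rank one. If one does, we fix the corresponding vector $\bu$ or $\bv$ in (\ref{eq:level}) to be one of its two possible values. The resulting set is connected, and together with its negative it covers $\cM_\alpha$. As $\|\mB(-\bx)\|=\|\mB\bx\|$, the values again form an interval.
\end{proof}

The condition $N\ge3$ cannot be dropped. On the graph consisting of one edge, let $\cS=\{1\}$ and let $\mB$ project onto the constant signals. The real unit vectors with $\alpha=1/\sqrt2$ are $(\pm1,\pm1)/\sqrt2$. They give only $\beta=0$ and $\beta=1$, although $(1/\sqrt2,1/\sqrt2)\in\Gamma$.

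\end{document}
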